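\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof that lexicographic set systems minimize the number of disjoint pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}
\newtheorem*{MAIN}{Theorem \ref{thm:main}}

\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\disj}{\mathrm{dp}}

\begin{document}
\maketitle

\begin{abstract}
Ahlswede asked for the least number of disjoint pairs in a system of $s$ subsets of $[n]$, each of size $k$. Das, Gan and Sudakov proved that the first $s$ sets in the lexicographical order are optimal when they fit into $\ell$ stars and $n > 108k^2\ell(k+\ell)$.

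We give a short, self-contained proof of this theorem, which compares an arbitrary system directly with a union of stars and uses only counting and the Cauchy--Schwarz inequality. The proof works under the weaker hypothesis $n \ge 100k^2\ell$, and it also identifies the extremal systems.
\end{abstract}

\section{Introduction} \label{sec:intro}

Once a $k$-uniform set system exceeds the Erd\H{o}s--Ko--Rado bound, some two of its members are disjoint. A theorem of Das, Gan and Sudakov \cite{dgs16} determines, for a range of sizes, exactly how many such pairs are forced. The purpose of this note is to give a simpler proof of their theorem. We first recall the problem and what is known about it, and then describe the new argument.

\subsection{Intersecting systems and beyond}

A system with no disjoint pair is called \emph{intersecting}. The basic example is a \emph{star}, formed by all $k$-subsets of $[n]$ through one element. Erd\H{o}s, Ko and Rado \cite{ekr61} proved that for $n \ge 2k$ no intersecting system in $\binom{[n]}{k}$ is larger than a star.

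Frankl \cite{frankl77} and Ahlswede \cite{ahlswede80} studied the number of disjoint pairs in non-uniform systems of a given size, and Ahlswede asked for its minimum in the uniform case. The answer for $k=2$ is due to Ahlswede and Katona \cite{ahlkat78}. For general $k$, Bollob\'as and Leader \cite{bollead03} proposed a list of candidates for the optimal systems. For small sizes their candidate is $\cL_{n,k}(s)$, the system of the first $s$ members of $\binom{[n]}{k}$ in the \emph{lexicographical order}, in which $A$ precedes $B$ when the least element of $A \triangle B$ lies in $A$. This order fills one star after another, and the first $\ell$ stars together hold $\binom{n}{k} - \binom{n-\ell}{k}$ sets.

\begin{THM}[Das--Gan--Sudakov \cite{dgs16}, 2016] \label{thm:dgs}
If $n > 108k^2\ell(k+\ell)$ and $0 \le s \le \binom{n}{k} - \binom{n-\ell}{k}$, then no system of $s$ sets in $\binom{[n]}{k}$ has fewer disjoint pairs than $\cL_{n,k}(s)$.
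\end{THM}

The original proof is an induction on $n$ and $s$. It takes an extremal system with no full star, finds an element of large degree, and uses exchange arguments to produce a small cover, which is then shrunk in stages to the least possible size.

Frankl, Kohayakawa and R\"odl \cite{fkr16} obtained asymptotic results for larger $k$. Balogh, Das, Liu, Sharifzadeh and Tran \cite{bdlst19} proved the exact conclusion of Theorem \ref{thm:dgs} for $n \ge Ck^2\ell^3$, with $C$ an absolute constant, and showed that the Bollob\'as--Leader conjecture is false in general. Their proof of the exact result uses the expander mixing lemma and a removal lemma of Das and Tran \cite{dastran16}, which rests in turn on a theorem of Filmus \cite{filmus16}.

\subsection{Our results}

We prove the following statement, which contains Theorem \ref{thm:dgs} for all values of the parameters.

\begin{THM} \label{thm:main}
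Let $k$ and $\ell$ be positive integers, let $n \ge 100k^2\ell$, and let $0 \le s \le \binom{n}{k} - \binom{n-\ell}{k}$. Then no system of $s$ sets in $\binom{[n]}{k}$ has fewer disjoint pairs than $\cL_{n,k}(s)$.
\end{THM}

This also covers the range $n \ge Ck^2\ell^3$. For fixed $k$ it allows $s$ to be a positive proportion of $\binom{n}{k}$, whereas Theorem \ref{thm:dgs} reaches a proportion of order $n^{-1/2}$. The cases of equality are given in Proposition \ref{prop:structure}.

The proof needs no induction, exchange argument, cover or removal lemma. Given a system, we take the stars at its elements of highest degree, as many as best match its size, and consider the \emph{extra} sets (in the system but not in the stars) and the \emph{missing} sets (in the stars but not in the system). If there are few of each, one counting identity gives the result. Otherwise we observe that the maximum degrees of the extra and of the missing sets add up to little more than the size of a single star. This forces enough disjoint pairs within these two systems for the same identity to finish the proof.

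Several ingredients have precedents. The identity extends the complementary argument in the last step of the proof in \cite{dgs16}, which is the case with no extra sets. Bounding the number of intersecting pairs by the sum of the squared degrees is also taken from \cite{dgs16}. Extra and missing sets appear in \cite{bdlst19}, where a removal lemma first shows that they are few. Finally, Claim \ref{clm:degree} below is an elementary form of the principle that a system with few disjoint pairs is dense in some star, which is used in \cite{dgs16} and, in spectral form, by Chau, Ellis, Friedgut and Lifshitz \cite{cefl23}.

\subsection{Outline and notation}

Section \ref{sec:disjpairs} contains all the proofs, and Section \ref{sec:conclusion} some closing comments.

For set systems $\cF$ and $\cG$, let $\disj(\cF,\cG)$ count the pairs $(F,G) \in \cF \times \cG$ with $F \cap G = \emptyset$. Then $\disj(\cF) = \frac12 \disj(\cF,\cF)$ is the number of unordered disjoint pairs in $\cF$. We write $\cF(x)$ for the system of members of $\cF$ containing $x$, and $\Delta(\cF) = \max_x \card{\cF(x)}$ for the maximum degree. Let
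\[ \cA_j = \left\{ A \in \binom{[n]}{k} : A \cap [j] \neq \emptyset \right\} \quad \text{and} \quad a_j = \card{\cA_j} = \binom{n}{k} - \binom{n-j}{k}. \]
Thus $\cA_j = \cL_{n,k}(a_j)$, and $\cA_j \setminus \cA_{j-1}$ consists of the sets with least element $j$.

\section{Disjoint Pairs} \label{sec:disjpairs}

We restate the result to be proved in this notation.

\begin{MAIN}
If $n \ge 100k^2\ell$ and $\cF \subseteq \binom{[n]}{k}$ has size $s \le a_\ell$, then $\disj(\cF) \ge \disj(\cL_{n,k}(s))$.
\end{MAIN}

For $k=1$ every system of size $s$ has $\binom{s}{2}$ disjoint pairs, so let $k \ge 2$. Put
\[ N = \binom{n-1}{k-1} \quad \text{and} \quad M = \binom{n-2}{k-2}, \]
the numbers of $k$-sets through one and through two given elements. If $s \le N$ then $\cL_{n,k}(s)$ is intersecting and there is nothing to prove, so let $a_1 = N < s \le a_\ell$. Choose $r \in [\ell]$ with $a_r$ as close as possible to $s$. Consecutive terms $a_j$ differ by at most $N$, so
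\begin{equation} \label{eqn:nearest}
\card{s - a_r} \le N/2 \quad \text{and} \quad a_{r-1} < s < a_{r+1}.
\end{equation}

Let $D = \binom{n-k-r}{k-1}$. The difference $N - D$ counts the $(k-1)$-subsets of an $(n-1)$-set that meet a given subset of size $k+r-1$, so it is at most $(k+r-1)M \le k\ell M$. Since $M \le kN/n$, the hypothesis on $n$ gives
\begin{equation} \label{eqn:estimates}
k \ell M \le 0.01N \quad \text{and} \quad 0.99N \le D \le N.
\end{equation}

The proof has three steps. The first expresses the problem in terms of extra and missing sets, the second bounds the number of disjoint pairs in a system by means of its maximum degree, and the third combines the two.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Relabel the ground set so that $\card{\cF(1)} \ge \card{\cF(2)} \ge \dots \ge \card{\cF(n)}$, and write $\cA = \cA_r$ and $\cL = \cL_{n,k}(s)$. Let $\cE = \cF \setminus \cA$ be the extra sets and $\cG = \cA \setminus \cF$ the missing sets, and put
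\[ e = \card{\cE}, \qquad g = \card{\cG}, \qquad u = \min(e,g), \qquad v = \max(e,g). \]
Note that $e - g = s - a_r$ and $v \le a_\ell \le \ell N$.

\medskip

\noindent \emph{Step 1:} Compare $\cF$ and $\cL$ with $\cA$.

\medskip

The indicator functions satisfy $\mathbf{1}_{\cF} = \mathbf{1}_{\cA} + \mathbf{1}_{\cE} - \mathbf{1}_{\cG}$, and $\disj(\cdot,\cdot)$ is a symmetric bilinear form in the indicator functions. Hence
\[ \disj(\cF) = \disj(\cA) + \disj(\cE,\cA) - \disj(\cG,\cA) + \disj(\cE) + \disj(\cG) - \disj(\cE,\cG). \]
A $k$-set with exactly $j$ elements in $[r]$ is disjoint from $\binom{n-k}{k} - \binom{n-k-r+j}{k}$ members of $\cA$. Call this number $p$ when $j=0$. It equals $p - D$ when $j = 1$, and is smaller when $j \ge 2$. Using also $\disj(\cE,\cG) \le eg$, we get
\begin{equation} \label{eqn:expand}
\disj(\cF) \ge \disj(\cA) + pe - (p-D)g + \disj(\cE) + \disj(\cG) - eg.
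\end{equation}

Now make the same computation for $\cL$. By \eqref{eqn:nearest}, either $\cL$ has no missing sets and its extra sets all have least element $r+1$, or it has no extra sets and its missing sets all have least element $r$. In both cases the computation is exact and the last three terms vanish. As $\card{\cL} = \card{\cF}$, the system $\cL$ has $e-u$ extra and $g-u$ missing sets, so
\[ \disj(\cL) = \disj(\cA) + p(e-u) - (p-D)(g-u). \]
Subtracting this from \eqref{eqn:expand}, and using $eg = uv$, we obtain
\begin{equation} \label{eqn:key}
\disj(\cF) - \disj(\cL) \ge u(D - v) + \disj(\cE) + \disj(\cG).
\end{equation}
This proves the theorem when $v < D$.

\medskip

\noindent \emph{Step 2:} Show that small degrees force many disjoint pairs.

\begin{CLAIM} \label{clm:degree}
Every $\cH \subseteq \binom{[n]}{k}$ of size $h \le \ell N$ satisfies $2\,\disj(\cH) \ge h^2 - h\left(\Delta(\cH) + 0.11N\right)$.
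\end{CLAIM}

\begin{proof}
Let $d_x = \card{\cH(x)}$ and $w_x = d_x - kh/n$, so that $\sum_x w_x = 0$. Put $V = \sum_x w_x^2$, and $w(S) = \sum_{x \in S} w_x$ for $S \subseteq [n]$. Counting the ordered intersecting pairs in $\cH$ by a common element gives
\begin{equation} \label{eqn:squares}
h^2 - 2\,\disj(\cH) \le \sum_x d_x^2 = V + \frac{k^2h^2}{n}.
\end{equation}
We bound $V$, which we may assume is positive. Since $V = \sum_x d_x w_x = \sum_{F \in \cH} w(F)$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{eqn:cs}
\frac{V^2}{h} \le \sum_{F \in \cH} w(F)^2 = \sum_x d_x w_x^2 + \sum_{F \in \cH} \sum_{x \in F} w_x \, w(F \setminus \{x\}).
\end{equation}
The first sum on the right is at most $\Delta(\cH)V$. For the second, let $M' = \binom{n-3}{k-3} \le M$, with $M' = 0$ if $k=2$. For fixed $x$, summing over \emph{all} $k$-sets $F$ containing $x$, we have
\[ \sum_{F \ni x} w(F \setminus \{x\})^2 = (M - M') \sum_{y \ne x} w_y^2 + M' \Big( \sum_{y \ne x} w_y \Big)^2 = (M-M')(V - w_x^2) + M' w_x^2 \le MV. \]
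So the $kh$ terms of the double sum in \eqref{eqn:cs} have squares adding up to at most $\sum_x w_x^2 \cdot MV = MV^2$. By Cauchy--Schwarz again, the double sum is at most $V\sqrt{khM}$. Thus $V \le h\big(\Delta(\cH) + \sqrt{khM}\big)$. The claim now follows from \eqref{eqn:squares}, as $\sqrt{khM} \le \sqrt{k \ell M N} \le 0.1N$ by \eqref{eqn:estimates}, and $k^2h/n \le 0.01N$.
\end{proof}

\noindent \emph{Step 3:} Show that $\disj(\cF) > \disj(\cL)$ when $v \ge D$.

\medskip

Extra sets avoid $[r]$, so our labelling gives $\Delta(\cE) \le \card{\cF(r)}$. An element $x \le r$ lies in $N - \card{\cF(x)} \le N - \card{\cF(r)}$ missing sets. An element $x > r$ lies in at most $rM$ missing sets, since each of them meets $[r]$. Therefore, by \eqref{eqn:estimates},
\[ \Delta(\cE) + \Delta(\cG) \le N + rM < 1.01N. \]
Applying Claim \ref{clm:degree} to $\cE$ and to $\cG$, we find that
\[ 2\,\disj(\cE) + 2\,\disj(\cG) \ge u^2 + v^2 - v\left(\Delta(\cE) + \Delta(\cG) + 0.22N\right) > u^2 + v^2 - 1.23Nv. \]
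Let $b = v - u$. Substituting into \eqref{eqn:key} gives
\[ 2\left(\disj(\cF) - \disj(\cL)\right) > 2Du + b^2 - 1.23Nv = (2D - 1.23N)v - b(2D - b). \]
The first term is at least $\frac34 ND$, because $D \ge 0.99N$ and $v \ge D$. By \eqref{eqn:nearest} we have $b \le N/2 \le D$, and $b(2D-b)$ increases for $b \le D$, so the second term is at most $ND - \frac14 N^2 \le \frac34 ND$. Hence $\disj(\cF) > \disj(\cL)$, and the theorem is proved.
\end{proof}

The extremal systems can be read off from the argument. For $s \le N$ they are of course the intersecting ones. For larger $s$ we obtain the description found in \cite{dgs16}, now in the wider range.

\begin{PROP} \label{prop:structure}
Let $k \ge 2$, $n \ge 100k^2\ell$ and $a_1 < s \le a_\ell$, and choose $r \in [\ell]$ with $a_r$ closest to $s$. A system $\cF \subseteq \binom{[n]}{k}$ of size $s$ has the least possible number of disjoint pairs exactly when, after relabelling the ground set, either
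\begin{itemize}
	\item[(i)] $\cF \supseteq \cA_r$ and $\cF \setminus \cA_r$ is intersecting, or
	\item[(ii)] $\cF \subseteq \cA_r$ and $\cA_r \setminus \cF$ is an intersecting system of sets having exactly one element in $[r]$.
\end{itemize}
\end{PROP}

\begin{proof}
If $\cF$ is extremal then $v < D$ by Step 3, so \eqref{eqn:key} forces $u = \disj(\cE) = \disj(\cG) = 0$. Equality must also hold in \eqref{eqn:expand}, so each missing set has exactly one element in $[r]$. This gives (i) or (ii). Conversely, Step 1 does not use the ordering of the degrees, and under (i) or (ii) it gives \eqref{eqn:key} with equality and with right-hand side zero.
\end{proof}

As in \cite{dgs16}, taking complements settles the problem at the other end of the range of sizes.

\begin{COR} \label{cor:large}
If $n \ge 100k^2\ell$ and $\binom{n-\ell}{k} \le s \le \binom{n}{k}$, then the last $s$ sets in the lexicographical order have the least number of disjoint pairs among systems of size $s$ in $\binom{[n]}{k}$.
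\end{COR}

\begin{proof}
Let $\card{\cF} = s$ and $\overline{\cF} = \binom{[n]}{k} \setminus \cF$. Each $k$-set is disjoint from $\binom{n-k}{k}$ others, so $\disj(\cF) - \disj(\overline{\cF}) = \left(s - \frac12\binom{n}{k}\right)\binom{n-k}{k}$ depends only on $s$. Now apply Theorem \ref{thm:main} to $\overline{\cF}$.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:conclusion}

If one only wants Theorem \ref{thm:dgs}, then Step 2 can be shortened further, since there is no need to center the degrees. Let $h > 0$ and $Q = \sum_x d_x^2 = \sum_{F \in \cH} \sum_{x \in F} d_x$. Two elements lie in at most $M$ common sets, so
\[ \frac{Q^2}{h} \le \sum_{F \in \cH} \Big( \sum_{x \in F} d_x \Big)^2 \le \sum_x d_x^3 + M \Big( \sum_x d_x \Big)^2 \le \Delta(\cH) Q + M k^2h^2. \]
Hence $Q/h \le \Delta(\cH) + k\sqrt{hM}$. This is at most $\Delta(\cH) + 0.1N$ when $n \ge 100k^3\ell$, and so proves Claim \ref{clm:degree} throughout the range of Theorem \ref{thm:dgs}.

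\medskip

We have not tried to optimize the constant $100$. A more interesting question is whether $n \ge Ck\ell$ suffices in Theorem \ref{thm:main}. Our argument needs $D$ to be close to $N$, and hence $n$ to be at least of order $k^2$. Below that range most pairs of $k$-sets intersect, and the estimate $\disj(\cE,\cG) \le eg$ in Step 1 would have to be replaced by something finer.

\end{document}
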